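\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Spaces}{\mathcal{S}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Km}{\KK^{[m]}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spm}{\Sp^{[m]}}
\newcommand{\Cat}{\mathrm{Cat}}
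\newcommand{\Catm}{\Cat^{\mathrm{st}}_{m\text{-}\mathrm{fin}}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\BPn}{\mathrm{BP}\langle n\rangle}
\newcommand{\cJW}{\widehat{\rE(n)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\gpc}{\mathrm{gpc}}
\newcommand{\ldbl}{\mathrm{ldbl}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\Lseg}{L^{\mathrm{seg}}}

\begin{document}
\title{A Short Proof of Redshift for\\ Higher Semiadditive Algebraic K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main results of Ben-Moshe and Schlank on higher
semiadditive algebraic K-theory. These are the upper and lower redshift bounds,
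and the comparison with $\TT(n+1)$-localized K-theory for $p$-invertible ring
spectra and for algebras over the completed Johnson--Wilson spectrum.
The proof needs no multiplicative structure on semiadditive K-theory, no
decomposition by height, and no character theory.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{Semiadditive K-Theory and Redshift}

In an $m$-semiadditive category, limits and colimits over an $m$-finite
$p$-space $A$ agree. Hence $A$ acts on every object by a natural endomorphism
$|A|$, its \emph{cardinality}. Write $p_{(n)}=|\BB^nC_p|$.
Following Carmeli--Schlank--Yanovski \cite{CSY21}, an object $X$ has
$\height(X)\le n$ if $p_{(n)}$ is invertible on $X$. It has $\height(X)>n$ if
the space of maps $Z\to X$ is contractible whenever $\height(Z)\le n$.
Height exactly $n$ means height $\le n$ and $>n-1$.

Let $\Spm=\CMon_m(\Sp_{(p)})$ be the category of $m$-commutative monoids in
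$p$-local spectra, denoted by the Hebrew letter tsadi in \cite{CSY21,BMS}.
Ben-Moshe and Schlank \cite{BMS} constructed a version $\Km$ of algebraic
K-theory with values in $\Spm$, which we recall in Definition~\ref{def-K}.
They proved the following redshift theorem for it.

\begin{theorem}[{\cite[Theorems A and B]{BMS}}]\label{thm-A}
Let $R\in\Alg(\Sp^{[\infty]})$ and $0\le n<m\le\infty$.
\begin{enumerate}
\item If $\height(R)\le n$, then $\height(\Km(R))\le n+1$.
\item If $\height(R)=n$ and $R$ has height $n$ $p$-th roots of unity, then
$\height(\Km(R))=n+1$.
\end{enumerate}
\end{theorem}

In (2), $R[\BB^nC_p]$ is the product of $R$ and its cyclotomic extension
$R[\omega_p^{(n)}]$ \cite[Proposition 4.5 and Definition 4.7]{CSY24}. The
hypothesis is that $R[\omega_p^{(n)}]\cong R^{p-1}$ as algebras under $R$.
It holds for the Lubin--Tate spectrum $\rE_n$ \cite[Proposition 5.1]{CSY24}.

\subsubsection{Comparison with Chromatically Localized K-Theory}

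The deeper results of \cite{BMS} concern chromatic height. The category
$\Sp_{\TT(k)}$ is a full subcategory of $\Spm$, and the following statements
refer to this inclusion.

\begin{theorem}[{\cite[Theorem C]{BMS}}]\label{thm-B}
For $R\in\Alg(\Sp[p^{-1}])$ and $1\le m\le\infty$ we have
$\Km(R)\cong L_{\TT(1)}\KK(R)$.
\end{theorem}

For $n\ge1$, let $\BPn$ carry the $\bbE_3$-structure of Hahn--Wilson \cite{HW},
and put $\cJW=L_{\TT(n)}\BPn$.

\begin{theorem}[{\cite[Theorems D and E]{BMS} for $E=\cJW$}]\label{thm-C}
Let $n\ge1$, and let $E$ be a $\TT(n)$-local $\bbE_2$-ring which receives an
$\bbE_1$-map from $\BPn$. For every algebra $R$ in $\TT(n)$-local $E$-modules,
\[
\Km(R)\in\Sp_{\TT(n+1)}\quad\text{for all }1\le m\le\infty,
\qquad\text{and}\qquad
\KK^{[1]}(R)\cong L_{\TT(n+1)}\KK(R).
\]
\end{theorem}

Allowing a general $E$ costs nothing in the proof. By \cite[\S8]{ABM}, it covers
the Lubin--Tate spectrum over $\overline{\mathbb F}_p$. The map from $\BPn$ to
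this spectrum is put to a related use in \cite{BM}.

\subsubsection{The Proof and Earlier Work}

The closest earlier proof, and the only one we know of, is that of \cite{BMS}.
We keep its plan for Theorem~\ref{thm-C}, crucial parts of which are credited
there to a referee. Heights above $n+1$ are excluded by a Quillen--Lichtenbaum
theorem, and heights below $n+1$ by comparing two values for the cardinality of
an iterated wreath product. We also use the same theorems about \emph{ordinary}
K-theory, namely those of \cite{CM,HW,CMNN} stated in
Section~\ref{sec-inputs}. Theorem~\ref{thm-A} needs none of them.
The simplification comes from four changes.

\begin{enumerate}
\item \emph{A retraction replaces the multiplicative structure.}
The proof in \cite{BMS} makes $\Km$ lax symmetric monoidal, treats the base
ring, and passes to its algebras through a smashing localization. This rests on
three sections about atomic objects, Day convolution and tensor products of
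higher commutative monoids. We only need that $\Km(R)$ is a retract of
$\KK(B)\otimes\Km(R)$, for $B=\BPn$ or $\Sph[p^{-1}]$
(Proposition~\ref{retract}). This treats all algebras at once.

\item \emph{One recursion replaces character theory.}
A space may be exchanged for a finite set before forming its wreath product.
This gives both of the required numbers (Lemma~\ref{wreath}), without the
theorems of \cite{HKR} and without counting commuting tuples.

\item \emph{No category is decomposed by height.}
We test an object $X$ by the spectra $\hom(\TT(k),X)$
(Proposition~\ref{criterion}). The redshift, height decomposition and splitting
theorems \cite[Theorems B, C and G]{CSY21} are not used, here or in the proof
of Theorem~\ref{thm-A}.

\item \emph{A norm map replaces nilpotence for commutative rings.}
Bounded above torsion spectra act by zero because the $C_p$-norm of $\Fp$ is
null (Lemma~\ref{bounded}).
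\end{enumerate}

No result of \cite{BMS} is assumed. The multiplicative constructions of that
paper have independent interest, and we do not reprove them.

\subsection{Organization}

Section~\ref{sec-card} computes the cardinalities we need.
Section~\ref{sec-K} recalls $\Km$ and proves three formal properties of it.
Section~\ref{sec-red} proves Theorem~\ref{thm-A}, and Section~\ref{sec-chrom}
proves Theorems~\ref{thm-B} and~\ref{thm-C}.

\subsection{Conventions}

Categories are $\infty$-categories, and the prime $p$ is fixed.
\begin{enumerate}
\item An \emph{$m$-finite space} is an $m$-truncated $\pi$-finite space whose
homotopy groups are $p$-groups. Semiadditivity always refers to these spaces,
and $\Span_m$ is their category of spans.
\item $\CMon_m(\DD)$ consists of the functors $X\colon\Span_m^\op\to\DD$ that
satisfy the \emph{Segal condition} $X(A)\cong X(*)^A$. We write
$\underline X=X(*)$.
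\item $\Catm$ is the category of small stable categories with $m$-finite
colimits, and exact functors preserving these colimits.
\item For a space or spectrum $A$, the tensor $A\otimes X$ is formed in the
category containing $X$. Mapping spectra are denoted by $\hom$.
\item Put $F(0)=\Sph_{(p)}$. Inductively choose a $v_k$-self map of $F(k)$,
with cofiber $F(k+1)$ and telescope $\TT(k)$. A spectrum is
\emph{$L_n^f$-local} if it is killed by tensoring with the finite spectra of
type $n+1$. For $n=0$ this says that $p$ is invertible.
\item $\KK$ denotes $p$-localized connective algebraic K-theory, and
$\KK(R)=\KK(\Perf(R))$.
\end{enumerate}

\section{Cardinalities}\label{sec-card}

In this section we list the foundational facts on higher semiadditivity that we
use. We then study the cardinalities of Eilenberg--MacLane spaces and of wreath
products.

\subsection{Recollections}

Let $\DD$ be $m$-semiadditive and $f\colon A'\to A$ a map of $m$-finite spaces.
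The norm $f_!\cong f_*$ gives a natural endomorphism
$|f|\colon\id\to f_*f^*\cong f_!f^*\to\id$ on $\DD^A$. Its value at $a\in A$ is
the cardinality of the fiber over $a$, and Fubini's theorem gives
$\int_A|f|=|A'|$ \cite[Proposition 2.1.15 and \S3.1]{CSY22}.

\begin{enumerate}
\item[(S1)] If a functor between $m$-semiadditive categories preserves
$m$-finite limits or $m$-finite colimits, then it preserves both, and it
preserves cardinalities \cite[\S3.2]{CSY22}. Being $m$-semiadditive passes to
diagram categories, and to full subcategories closed under $m$-finite limits or
colimits \cite[Proposition 2.1.4]{CSY21}.

\item[(S2)] For presentable $\DD$, the category $\CMon_m(\DD)$ is presentable
and $m$-semiadditive. For $m$-semiadditive $\DD$, the forgetful functor
$\CMon_m(\DD)\to\DD$ is an equivalence \cite[\S5]{Har}, \cite[\S5.3]{CSY21}.

\item[(S3)] $\Catm$ is $m$-semiadditive, with limits computed in $\Cat$. The
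endomorphism $|A|$ of an object $\CC$ is the functor
$A\otimes-\colon\CC\to\CC$.\footnote{Without stability this is due to Harpaz;
see \cite[Proposition 5.26]{Har} and \cite[\S2.2 and \S3.3]{CSY21}.
Adjoining finite colimits is a symmetric monoidal left adjoint
\cite[\S4.8.1]{HA}, so its target is $m$-semiadditive as well
\cite[Corollary 3.3.2]{CSY22}. The stable categories form a full subcategory of
this target which is closed under limits, so (S1) gives the stable version.}

\item[(S4)] The categories $\Sp[p^{-1}]$ and $\Sp_{\TT(k)}$ are
$\infty$-semiadditive, as is the category of $\KK(k)$-local $\rE_k$-modules
\cite{HL,CSY22}. For $k\ge1$ we have $|\BB C_p|=p^{k-1}$ in $\pi_0\rE_k$, and
the map $\pi_0\Sph_{\TT(k)}\to\pi_0\rE_k$ detects invertibility
\cite[5.3.3 and 5.1.17]{CSY22}.
\end{enumerate}

By (S2) and (S4), $\Sp_{\TT(k)}\cong\CMon_m(\Sp_{\TT(k)})$ is the full
subcategory of those $X\in\Spm$ for which $\underline X$ is $\TT(k)$-local.

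\subsection{Eilenberg--MacLane Spaces}

The next lemma is a case of \cite[Proposition 2.4.7]{CSY21}. Since it is the
source of redshift, we include a proof.

\begin{lem}\label{EM}
Let $\DD$ be $m$-semiadditive, let $n<m$, and put $A=\BB^{n+1}C_p$.
If $p_{(n)}$ is invertible on $X\in\DD$, then the fold map $A\otimes X\to X$ and
the diagonal $X\to X^A$ are equivalences, and $p_{(n+1)}p_{(n)}=\id_X$.
\end{lem}

\begin{proof}
Let $e\colon *\to A$ be the base point, whose fiber is $\BB^nC_p$, and let
$q\colon A\to *$. The composite $|e|\colon q^*X\to e_!X\to q^*X$ is $p_{(n)}$ at
the base point, so it is an equivalence. Taking colimits over $A$, we see that
the map $X\to A\otimes X$ induced by $e$ has a right inverse. The fold map is a
left inverse of it, so both are equivalences.

By adjunction, every endomorphism of $q^*X$ is therefore constant. In particular
$|e|=q^*p_{(n)}$, and Fubini's theorem gives
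$\id_X=\int_A|e|=p_{(n+1)}p_{(n)}$. Finally, $p_{(n+1)}$ is the composite of the
diagonal, the inverse norm and the fold map, so the diagonal is an equivalence.
\end{proof}

\begin{cor}\label{truncate}
Let $\DD$ be $m$-semiadditive with $m\ge1$. If $p_{(1)}$ is invertible on
$X\in\DD$, then $X^{\tau_{\le1}A}\to X^A$ is an equivalence for every $m$-finite
space $A$.
\end{cor}

\begin{proof}
By Lemma~\ref{EM} and induction, $X\cong X^{\BB^jC_p}$ for finite $2\le j\le m$.
Hence $X^{(-)}$ inverts every map with fibers $\BB^jC_p$ in this range.
We may assume that $A$ is connected. It is then nilpotent, so
$A\to\tau_{\le1}A$ is a finite composite of such maps.
\end{proof}

\subsection{Wreath Products}

For a $1$-finite space $A$, put $W(A)=(A^p)_{hC_p}$. Let $W_0=*$ and
$W_{j+1}=W(W_j)$. These spaces are $1$-finite, and $W_1=\BB C_p$.
In a stable $1$-semiadditive presentably symmetric monoidal category,
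\begin{equation}\label{eq-W}
W(A)\otimes\mathbf 1\cong\big((A\otimes\mathbf 1)^{\otimes p}\big)_{hC_p}
\qquad\text{and}\qquad
|W(A)|=|\BB C_p|\,|A|-\delta(|A|).
\end{equation}
The first formula holds because $A\mapsto A\otimes\mathbf 1$ is symmetric
monoidal and preserves colimits. In the second, $\delta$ is an operation on
$\pi_0\mathbf 1$ \cite[Theorem 4.2.12 and Definition 4.3.1]{CSY22}.
We only use that $W(A)\otimes\mathbf 1$ is determined by $A\otimes\mathbf 1$,
and that $|W(A)|$ is determined by $|A|$.

For $h\ge0$, define positive integers by
\[
d_0(h)=1,\qquad d_{j+1}(h)=p^h\,d_j(h)+\frac{d_j(h)^p-d_j(h)}{p}.
\]

\begin{lem}\label{wreath}
Let $h\ge0$ and $n,k\ge1$.
\begin{enumerate}
\item For $1\le j\le h+1$, the $p$-adic valuation of $d_j(h)$ is $h+1-j$.
\item For all $j$, we have $W_j\otimes\rE_n\cong\rE_n^{\oplus d_j(n)}$ in
$\KK(n)$-local $\rE_n$-modules.
\item $|W_k|$ is invertible on every $\TT(k)$-local spectrum.
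\end{enumerate}
\end{lem}

\begin{proof}
We have $d_1(h)=p^h$. If $d$ has valuation $v\ge1$, then $p^hd$ and $d^p/p$ have
valuation at least $v$, while $d/p$ has valuation $v-1$. This proves (1).

If $S$ is a set with $d$ elements, then $W(S)$ is the disjoint union of $d$
copies of $\BB C_p$ and $(d^p-d)/p$ points.
Suppose that $W_j\otimes\rE_n$ is free of rank $d$. By \eqref{eq-W},
$W_{j+1}\otimes\rE_n\cong W(S)\otimes\rE_n$. The module
$\BB C_p\otimes\rE_n\cong\rE_n^{\BB C_p}$ has homotopy groups
$\pi_*\rE_n[[x]]/[p](x)$, so it is free of rank $p^n$. This proves (2) by
induction.

Likewise, if $|W_j|=d$ in $\pi_0\rE_k$, then \eqref{eq-W} and (S4) give
$|W_{j+1}|=|W(S)|=p^{k-1}d+(d^p-d)/p$. Hence $|W_k|=d_k(k-1)$ in $\pi_0\rE_k$,
which is a unit by (1). Now (3) follows from (S1) and (S4).
\end{proof}

\section{Semiadditive Algebraic K-Theory}\label{sec-K}

In this section we recall the definition of $\Km$ and describe it in terms of
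ordinary K-theory. We then determine how cardinalities act on it, and construct
the retraction that stands in for a module structure.

\subsection{Definition}

By (S2) and (S3), each $\CC\in\Catm$ lifts uniquely to
$\CC^\sqcup\in\CMon_m(\Catm)$, with $\CC^\sqcup(A)=\CC^A$. Waldhausen's
construction $S_\bullet$ preserves limits, because $S_j\CC$ is the space of
functors $[j-1]\to\CC$. Thus $S_\bullet\CC^\sqcup$ is a simplicial object of
$\CMon_m(\Spaces)$. Let $(-)^\gpc\colon\CMon_m(\Spaces)\to\Spm$ be the left
adjoint of level-wise $\Omega^\infty$.

\begin{defn}[\cite{BMS}]\label{def-K}
The functor $\Km\colon\Catm\to\Spm$ is given by
$\Km(\CC)=\Omega\,|(S_\bullet\CC^\sqcup)^\gpc|$.
For an algebra $R$ in $\VV=\Sp^{[\infty]}$, $\Sp[p^{-1}]$ or $\Sp_{\TT(n)}$, set
$\Km(R)=\Km(\LMod_R(\VV)^\ldbl)$, using the left dualizable
modules.\footnote{For $\TT(n)$-local $R$, the choices $\Sp^{[\infty]}$ and
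$\Sp_{\TT(n)}$ give the same modules \cite[Corollary 5.5.14]{CSY21}.
For $\VV=\Sp[p^{-1}]$, the left dualizable modules are the perfect ones.}
\end{defn}

To see that this makes sense, recall that $M$ is left dualizable if and only if
the map $\hom^\VV_R(M,R)\otimes_RN\to\hom^\VV_R(M,N)$ is an equivalence for all
$N$. Module categories in $\VV$ are stable and $\infty$-semiadditive, so by (S1)
both sides turn finite and $m$-finite colimits in $M$ into limits. Hence the
left dualizable modules form a thick subcategory closed under $m$-finite
colimits.

\subsection{Relationship to Ordinary K-Theory}

Let $\Lseg\colon\Fun(\Span_m^\op,\Sp_{(p)})\to\Spm$ be the left adjoint of the
inclusion, and write $\KK(\CC^\sqcup)$ for the functor $A\mapsto\KK(\CC^A)$.
The next proposition and the first part of the one after it were observed in
\cite[\S6]{BMS}.

\begin{prop}\label{seg}
There is a natural equivalence $\Km(\CC)\cong\Lseg\KK(\CC^\sqcup)$.
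\end{prop}

\begin{proof}
Since $\Span_m$ is semiadditive, product preserving functors from $\Span_m^\op$
to $\Spaces$ and to $\CMon(\Spaces)$ form equivalent categories
\cite[\S2]{GGN}. So any $Z\in\CMon_m(\Spaces)$ has a level-wise $p$-local group
completion $Z^\gp\colon\Span_m^\op\to\Sp_{(p)}$. For $Y\in\Spm$, maps
$Z^\gp\to Y$ are the same as maps $Z\to\Omega^\infty Y$, and therefore
$Z^\gpc\cong\Lseg Z^\gp$. Now $\Lseg$ commutes with realization and with
$\Omega$, and $\Omega|(S_\bullet\CC^\sqcup)^\gp|$ is $\KK(\CC^\sqcup)$ by the
definition of K-theory.
\end{proof}

\begin{prop}\label{card}
Let $\CC\in\Catm$ and let $A$ be an $m$-finite space.
\begin{enumerate}
\item The functor $A\otimes-\colon\CC\to\CC$ induces $|A|$ on $\Km(\CC)$.
\item If $A\otimes-$ is a direct sum of $d$ even suspensions of $\id_\CC$, then
$|A|=d$ on $\Km(\CC)$.
\end{enumerate}
\end{prop}

\begin{proof}
Each step of Definition~\ref{def-K} is a functor between $m$-semiadditive
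categories that preserves limits or colimits. So $\Km$ preserves finite sums and
cardinalities by (S1), and (S3) gives (1).

For (2), it remains to see that $\Sigma$ induces $-1$. By Waldhausen additivity
\cite{Wal} and Proposition~\ref{seg}, the functor
$(\mathrm{source},\mathrm{cofiber})\colon\CC^{[1]}\to\CC\times\CC$ induces an
equivalence on $\Km$. Hence the functors $x\mapsto(x\to0)$ and
$x\mapsto(x\to x\oplus\Sigma x)$ induce the same map. Passing to targets gives
$0=\id+\Km(\Sigma)$.
\end{proof}

\subsection{The Retraction}

Let $B$ be a ring spectrum and put $H(\DD)=\Fun^{\mathrm{ex}}(\Perf(B),\DD)$.
Then $H$ is a limit preserving endofunctor of $\Catm$, and evaluation at $B$ is
a natural transformation $\ev\colon H\to\id$.

\begin{defn}
We say that $B$ \emph{acts} on $\CC\in\Catm$ if $\ev\colon H(\CC)\to\CC$ has a
section in $\Catm$.
\end{defn}

\begin{prop}\label{retract}
If $B$ acts on $\CC$, then $\Km(\CC)$ is a retract of $\KK(B)\otimes\Km(\CC)$ in
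$\Spm$.
\end{prop}

\begin{proof}
As $H$ preserves limits, $\ev\colon H(\CC^\sqcup)\to\CC^\sqcup$ is a map in
$\CMon_m(\Catm)\cong\Catm$. By assumption it has a section $s$.
The biexact evaluation functor $\Perf(B)\times H(\DD)\to\DD$ gives a pairing
$\KK(B)\otimes\KK(H(\DD))\to\KK(\DD)$, natural in $\DD$. Its restriction along
the class $[B]\colon\Sph\to\KK(B)$ is $\KK(\ev)$. Hence the composite
\[
\KK(\CC^\sqcup)\xrightarrow{[B]}\KK(B)\otimes\KK(\CC^\sqcup)
\xrightarrow{\ s\ }\KK(B)\otimes\KK(H(\CC^\sqcup))\longrightarrow\KK(\CC^\sqcup)
\]
is the identity. Apply $\Lseg$, which preserves colimits and hence tensors with
spectra, and use Proposition~\ref{seg}.
\end{proof}

\section{Redshift}\label{sec-red}

In this section we prove Theorem~\ref{thm-A}. The upper bound comes from
applying Lemma~\ref{EM} inside the category $\CC$, and the lower bound from
applying it inside $\Spm$.

\begin{thm}\label{redshift}
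Let $n<m$, and let $\CC\in\Catm$ be $m$-semiadditive with all objects of height
$\le n$. Then $\height(\Km(\CC))\le n+1$. If moreover
$\BB^nC_p\otimes-\cong\id_\CC^{\oplus p}$, then $\height(\Km(\CC))=n+1$.
\end{thm}

\begin{proof}
Put $X=\Km(\CC)$. By Lemma~\ref{EM}, the fold map is a natural equivalence
$\BB^{n+1}C_p\otimes-\cong\id_\CC$. So $p_{(n+1)}=1$ on $X$ by
Proposition~\ref{card}, which proves the first claim.

Under the further hypothesis, we also have $p_{(n)}=p$ on $X$. Let
$f\colon Z\to X$ be a map with $\height(Z)\le n$. Lemma~\ref{EM} for $Z$ and the
naturality of cardinalities give
\[
f=f\circ p_{(n+1)}p_{(n)}=p_{(n+1)}p_{(n)}\circ f=pf.
\]
Since $p-1$ is invertible in $\Spm$, we get $f=0$. The same applies to all
suspensions of $Z$, so $\height(X)>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
The underlying object of an $R$-module $M$ is a retract of $R\otimes M$.
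By (S1), $p_{(n)}$ is invertible on $R\otimes M$, and hence on $M$.
So Theorem~\ref{redshift} applies to $\CC=\LMod_R^\ldbl$ and gives (1).
In case (2), $R[\BB^nC_p]\cong R^p$ as algebras under $R$, and thus as
$R$-bimodules. Therefore
$\BB^nC_p\otimes-\cong R[\BB^nC_p]\otimes_R-\cong\id^{\oplus p}$, as required.
\end{proof}

\section{Comparison with Chromatically Localized K-Theory}\label{sec-chrom}

In this section we prove Theorems~\ref{thm-B} and~\ref{thm-C}. After stating the
inputs from ordinary K-theory, we give a criterion for $\Km(\CC)$ to be
$\TT(n+1)$-local. We then check it at height $0$ and at positive heights.

\subsection{Inputs from Ordinary K-Theory}\label{sec-inputs}

Put $B_0=\Sph[p^{-1}]$, and $B_n=\BPn$ for $n\ge1$.

\begin{thm}[Quillen--Lichtenbaum \cite{CM,HW}]\label{QL}
If $F$ is a finite spectrum of type $n+2$, then $F\otimes\KK(B_n)$ is bounded
above.
\end{thm}

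Indeed, the cited papers give a map out of $\KK(B_n)$ which is an isomorphism on
$p$-local homotopy groups in large degrees, and whose target is killed by $F$.
For $n\ge1$ the target is $L_{n+1}^f\KK(B_n)$ \cite[Corollary to Theorem B]{HW}.
For $n=0$ it is $L_1\KK(B_0)\times_{L_1\TC(B_0)}\TC(B_0)$
\cite[Theorems 1.1 and 1.2]{CM}. Here $F$ kills the $L_1$-local terms, and
$\TC(B_0)/p=0$ because $\mathrm{THH}(B_0)/p=0$.

\begin{thm}[Descent and vanishing {\cite[Theorem C]{CMNN}}]\label{descent}
Let $n\ge0$, and let $\CC$ be an idempotent complete stable category with
$L_n^f$-local mapping spectra. Then $L_{\TT(j)}\KK(\CC)=0$ for $j\ge n+2$.
For every finite $p$-group $G$, the canonical map
$L_{\TT(n+1)}\KK(\CC^{\BB G})\to(L_{\TT(n+1)}\KK(\CC))^{\BB G}$ is an
equivalence.
\end{thm}

Since $\KK$ preserves finite products, the last assertion says that
$L_{\TT(n+1)}\KK(\CC^\sqcup)$ satisfies the Segal condition at all $1$-finite
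spaces.

\subsection{General Results}

Versions of the following lemma appear in \cite[Proposition 5.3.9]{CSY21} and
\cite[\S8.1]{BMS}.

\begin{lem}\label{bounded}
Let $m\ge1$ and $X\in\Spm$. If $Z$ is a bounded above spectrum whose homotopy
groups are $p$-power torsion, then $Z\otimes X=0$.
\end{lem}

\begin{proof}
Such a $Z$ is built from $\Fp$ by colimits and desuspensions, so we may assume
$Z=\Fp$. The functor $\Phi=-\otimes X\colon\Sp\to\Spm$ preserves colimits, so it
is compatible with norm maps \cite[Theorem 3.2.3]{CSY22}. That is, the norm of
$\Phi(\Fp)$ for the trivial $C_p$-action is the composite
\[
\Phi(\Fp)_{hC_p}\cong\Phi\big((\Fp)_{hC_p}\big)
\xrightarrow{\Phi(\mathrm{Nm})}\Phi\big(\Fp^{hC_p}\big)
\longrightarrow\Phi(\Fp)^{hC_p}.
\]
The norm of $\Fp$ maps a connective spectrum to a coconnective one, and on
$\pi_0$ it is multiplication by $p$. It is therefore null. The composite is also
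an equivalence, by $1$-semiadditivity. Thus $\Phi(\Fp)_{hC_p}$ vanishes, and so
does its retract $\Phi(\Fp)$.
\end{proof}

\begin{prop}\label{criterion}
Let $m\ge1$, $n\ge0$ and $\CC\in\Catm$. Assume that
\begin{enumerate}
\item[(a)] $B_n$ acts on $\CC$, and
\item[(b)] for every $k\ge1$, the functor $W_k\otimes-$ is a direct sum of
$d_k(n)$ even suspensions of $\id_\CC$.
\end{enumerate}
Then $\Km(\CC)\in\Sp_{\TT(n+1)}$. If in addition $L_{\TT(n+1)}\KK(\CC^\sqcup)$
satisfies the Segal condition, then $\Km(\CC)\cong L_{\TT(n+1)}\KK(\CC)$.
\end{prop}

\begin{proof}
Put $X=\Km(\CC)$.

\emph{Heights above $n+1$.} Let $F$ be the dual of $F(n+2)$.
By (a) and Proposition~\ref{retract}, $F\otimes X$ is a retract of
$(F\otimes\KK(B_n))\otimes X$. The latter vanishes by Theorem~\ref{QL} and
Lemma~\ref{bounded}. Hence $\hom(F(n+2),\underline X)=0$.

\emph{Heights below $n+1$.} For $0\le k\le n$, we claim that
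$Y=\hom(\TT(k),\underline X)$ vanishes. The functor
$\hom(\TT(k),\underline{(-)})\colon\Spm\to\Sp_{\TT(k)}$ preserves limits, and
hence cardinalities. So (b) and Proposition~\ref{card} show that $|W_j|=d_j(n)$
on $Y$ for all $j\ge1$.
If $k\ge1$, then by Lemma~\ref{wreath} the endomorphism $|W_k|$ of $Y$ is
invertible, whereas the integer $d_k(n)$ is divisible by $p$. Thus $p$ is
invertible on the $p$-complete spectrum $Y$, and $Y=0$.
If $k=0$, then $Y$ is rational and $p_{(1)}=d_1(n)=p^n$ on $Y$.
Lemma~\ref{EM} gives $p^{n+1}=p_{(1)}p_{(0)}=1$ on $Y$, so again $Y=0$.

\emph{Locality.} Let $Z$ be $\TT(n+1)$-acyclic and put $U=\hom(Z,\underline X)$.
By the above, $\hom(F(n+2),U)=0$ and $\hom(\TT(k),U)=0$ for $k\le n$. The latter
also holds for $k=n+1$, by the choice of $Z$. The fiber of $F(k)\to\TT(k)$ is
built from shifts of $F(k+1)$ by colimits, so descending induction gives
$\hom(F(k),U)=0$ for all $k\le n+2$. The case $k=0$ says that $U=0$. Therefore
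$X\in\Sp_{\TT(n+1)}$.

\emph{Comparison.} By Proposition~\ref{seg} and locality, $X$ is initial among
the objects of $\CMon_m(\Sp_{\TT(n+1)})$ under $\KK(\CC^\sqcup)$. If the
level-wise localization $L_{\TT(n+1)}\KK(\CC^\sqcup)$ satisfies the Segal
condition, then it has the same universal property. Evaluating at the point
finishes the proof.
\end{proof}

\subsection{Height \texorpdfstring{$0$}{0}}

Theorem~\ref{thm-B} is the case $\CC=\Perf(R)$ of the following statement.

\begin{thm}
Let $m\ge1$, and let $\CC\in\Catm$ be idempotent complete with $p$ invertible on
every object. Then $\Km(\CC)\cong L_{\TT(1)}\KK(\CC)$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{criterion} with $n=0$. Evaluation
$\Fun^{\mathrm{ex}}(\Perf(\Sph[p^{-1}]),\CC)\to\CC$ is an equivalence, which
gives (a). Each $W_k$ has the $\mathbb Z[p^{-1}]$-homology of a point, so
$W_k\otimes-\cong\id_\CC$. As $d_k(0)=1$, this gives (b).

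It remains to show that
$L_{\TT(1)}\KK(\CC^A)\to(L_{\TT(1)}\KK(\CC))^A$ is an equivalence for
$m$-finite $A$. We have just seen that $p_{(1)}=|W_1|$ is the identity on the
object $\CC\in\Catm$. It is also invertible on $\TT(1)$-local spectra, by
Lemma~\ref{wreath}(3). By Corollary~\ref{truncate}, replacing $A$ with
$\tau_{\le1}A$ changes neither side, and Theorem~\ref{descent} applies.
\end{proof}

\subsection{Height \texorpdfstring{$n\ge1$}{n at least 1}}

We first compare dualizable and perfect modules. The argument is that of
\cite[Proposition 4.15]{CMNN}, written for associative rings.

\begin{lem}\label{perf}
Let $n\ge1$, $R\in\Alg(\Sp_{\TT(n)})$ and $\CC=\LMod_R(\Sp_{\TT(n)})^\ldbl$.
The inclusion $\Perf(R)\subseteq\CC$ induces an equivalence on
$L_{\TT(n+1)}\KK$.
\end{lem}

\begin{proof}
Let $F$ be a finite spectrum of type $n$. The functor
$\hom(F,-)\colon\Sp_{\TT(n)}\to\Sp$ is conservative and preserves colimits.
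Hence $F\otimes R$ is a compact generator of $\LMod_R(\Sp_{\TT(n)})$, and
$F\otimes M$ is compact for every $M\in\CC$. So $F\otimes M$ lies in the thick
subcategory generated by $F\otimes R$, and in particular in $\Perf(R)$.
It follows that $\CC/\Perf(R)$ has $L_{n-1}^f$-local mapping spectra.
Apply Theorem~\ref{descent} to its idempotent completion, and use the
localization sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
All modules and tensor products are taken $\TT(n)$-locally. For modules over
$\BPn$, this is the same as $\KK(n)$-locally \cite[Corollary 1.10]{Hov}.
We apply Proposition~\ref{criterion} to $\CC=\LMod_R^\ldbl$.
Since $R$ is an algebra in $\LMod_E$, there is a functor
$\otimes_E\colon\LMod_R\times\LMod_E\to\LMod_R$ which preserves colimits in each
variable and satisfies $-\otimes_EE\cong\id$.

For (a), send $M\in\CC$ to the functor
$P\mapsto M\otimes_E(E\otimes_{\BPn}P)$ on $\Perf(\BPn)$. This functor is exact
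and takes $\BPn$ to $M$. Its values lie in $\CC$ because $\CC$ is thick.

For (b), Lemma~\ref{wreath}(2) shows that $\KK(n)_*W_k$ is even, of dimension
$d_k(n)$ over $\KK(n)_*$. If the Morava K-theory of a space is even of finite
dimension $d$, then its completed $\cJW$-homology is free on $d$ generators of
even degree \cite[Proposition 8.4]{HS}.\footnote{Neither this fact nor the
dimensions of the even and odd parts of Morava K-theory depend on the chosen
formal group of height $n$.}
Extending scalars along $\cJW\to E$, we find that $W_k\otimes E$ is a direct sum
of $d_k(n)$ even suspensions of $E$. Since
$W_k\otimes-\cong-\otimes_E(W_k\otimes E)$, this gives (b).

Thus $\Km(R)\in\Sp_{\TT(n+1)}$ for all $m\ge1$. The category $\CC$ is idempotent
complete with $\TT(n)$-local mapping spectra, so for $m=1$ the Segal condition
holds by Theorem~\ref{descent}. Together with Lemma~\ref{perf}, we obtain
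\[
\KK^{[1]}(R)\cong L_{\TT(n+1)}\KK(\CC)\cong L_{\TT(n+1)}\KK(R).\qedhere
\]
\end{proof}

\begin{remark}
The higher descent theorem of \cite{BMCSY} supplies the Segal condition for
every $m$. Using it in the last step gives $\Km(R)\cong L_{\TT(n+1)}\KK(R)$ for
all $m\ge1$, as announced in \cite{BMS} for $E=\cJW$.
\end{remark}

\end{document}
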